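\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gH}{\mathfrak{H}_\Lambda}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The Hartree--Fock Dirac vacuum at positive temperature]{Existence and Debye screening for the Hartree--Fock Dirac vacuum at positive temperature}
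\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At positive temperature the Dirac sea contains mobile electrons and positrons, which should shield any external charge completely. In 2008, Hainzl, Lewin and Seiringer proved this in the Hartree--Fock approximation with the exchange term removed. For the full model they left the existence of a minimiser as an open problem, and conjectured that screening persists.\\
We settle both questions, for every temperature, every ultraviolet cut-off, every coupling $0<\alpha<4/\pi$ and external charges of any size. The Bogoliubov--Dirac--Fock free energy always has a minimiser. When the external charge is integrable, every solution of the self-consistent equation is a trace-class perturbation of the free vacuum, the system is exactly neutral, and the total electrostatic potential is integrable. We also bound the effect of exchange on the Debye length.
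\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A charge placed in the Dirac sea polarises it. If photons are neglected and only Hartree--Fock states are allowed, the effect is described by the Bogoliubov--Dirac--Fock (BDF) model of Chaix and Iracane \cite{CI}. Its energy contains a direct Coulomb term, which is convex in the state, and an exchange term, which is concave. Kato's inequality makes the energy bounded from below when the coupling constant $\alpha$ is less than $4/\pi$ \cite{BBHS}. In this range and at zero temperature, Hainzl, Lewin and S\'er\'e proved that a ground state exists \cite{HLSe}, and Hainzl, Lewin and Solovej derived the model by a thermodynamic limit \cite{HLSo}. The cold vacuum behaves like a dielectric and screens an external charge only in part. This was shown in \cite{GLS} for the \emph{reduced} model, in which exchange is dropped, and in \cite{Sok} with exchange at small coupling.

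A heated vacuum should instead behave like a plasma, in which screening is total. This is the phenomenon described by Debye and H\"uckel, and proved for dilute classical Coulomb gases by Brydges and Federbush \cite{BF}. Hainzl, Lewin and Seiringer \cite{HLS} introduced the BDF model at temperature $T>0$. For the reduced model they proved that there is a unique minimiser, that it is a trace-class perturbation of the free vacuum, and that it screens the external charge completely. For the full model they constructed the free vacuum, bounded the free energy from below, and derived the equation that a minimiser would satisfy. Two questions remained.
\begin{enumerate}
\item[(1)] Does the free energy with exchange have a minimiser? This is stated as an open problem in \cite[Section~2.2]{HLS}.
\item[(2)] Do the trace-class property and Debye screening survive the exchange term? This is conjectured in the introduction of \cite{HLS}.
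\end{enumerate}
The later work on related thermal models known to us does not include exchange. Levitt \cite{Lev} proved total screening of small defects in a reduced Hartree--Fock crystal. Borrelli and Morellini \cite{BM} studied the thermal Dirac field in a classical electromagnetic potential, with the Pauli--Villars regularisation.

In this paper we answer both questions affirmatively, without any smallness assumption beyond $\alpha<4/\pi$.

The difficulty in (1) is that the exchange energy is not weakly continuous. The proof at $T=0$ localises the energy in space, and it is pointed out in \cite{HLS} that the relative entropy is hard to localise. We avoid localisation altogether. We expand the entropy around an approximation of the weak limit of a minimising sequence, rather than around the free vacuum. What is lost in the limit then costs at least its kinetic energy, up to a compact modification which the exchange term does not detect.

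The difficulty in (2) is that exchange turns the linearised equation into an equation for an operator, rather than for a density. It is easy to solve in the Hilbert--Schmidt class, but we have to solve it in the trace class, and the exchange term is not small there. We show that, up to a small error, the exchange interaction is a finite sum of contact interactions in the relative coordinate. This reduces the problem to a finite system of convolution equations, to which Wiener's lemma applies. The scalar analogue of this step, the inversion of a dielectric function in $L^1$, is familiar from the reduced model \cite{GLS,HLS}.

In Section~\ref{sec:model} we introduce the model and state the results. Section~\ref{sec:existence} contains the proof of existence, and Section~\ref{sec:screening} the proof of screening. The self-consistent equation is derived in Appendix~\ref{app:scf}.

\section{The model and main results}\label{sec:model}

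We use units in which $\hbar$, the speed of light, the electron mass and Boltzmann's constant equal one. The Fourier transform is $\widehat f(k)=\int e^{-ik\cdot x}f(x)\dd x$, and $B_r$ is the ball of radius $r$ centred at the origin. Throughout the paper we fix
\[
T>0,\qquad \Lambda>0,\qquad 0<\alpha<\frac4\pi,\qquad \kappa:=\frac{\pi\alpha}{4}<1 .
\]
The one-particle space is
\[
\gH=\{f\in L^2(\R^3,\C^4):\ \widehat f=0\text{ outside }B_\Lambda\},
\]
and $\Pi$ is the orthogonal projection onto it. We write $\gS_1$ and $\gS_2$ for the trace class and the Hilbert--Schmidt class on $\gH$, with norms $\norm{\cdot}_1$ and $\norm{\cdot}_2$. The operator norm is $\norm{\cdot}$. The free Dirac operator $D^0$ satisfies $|D^0|=\sqrt{1-\Delta}$.

A state is described by its renormalised density matrix, a self-adjoint operator $\gamma$ on $\gH$ with $\norm{\gamma}\le1/2$. The Gibbs state of a one-particle Hamiltonian $h$ is $F(h)$, where
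\[
F(E)=\frac1{1+e^{E/T}}-\frac12=-\frac12\tanh\frac{E}{2T}.
\]
The free vacuum is provided by the following result, which is the only input that we need from \cite{HLS}.

\begin{lem}[{\cite[Theorem~4 and Section~2.1]{HLS}}]\label{lem:free}
The Hartree--Fock free energy per unit volume has a unique minimiser $\gamma^0$ among translation-invariant states. It has the form $\gamma^0=F(\cD)$, where
\[
\cD=D^0-\alpha\,\frac{\gamma^0(x,y)}{|x-y|}
\]
is a bounded self-adjoint Fourier multiplier on $\gH$, with symbol $\cD(p)$, and $|\cD|\ge|D^0|$.
\end{lem}

In particular $\norm{\gamma^0}<1/2$. We set
\[
\cK=\{\gamma=\gamma^*:\ \norm{\gamma}\le\tfrac12,\ \gamma-\gamma^0\in\gS_2\},\qquad
\cK^\circ=\{\gamma\in\cK:\ \norm{\gamma}<\tfrac12\}.
\]
Following \cite{HLS}, the relative entropy of $\gamma\in\cK$ with respect to $\gamma'\in\cK^\circ$ is defined by
\begin{equation}\label{eq:H}
H(\gamma,\gamma')=2\int_{-1}^1\tr\left[\frac1{1+2u\gamma'}(\gamma-\gamma')\frac{1-|u|}{1+2u\gamma}(\gamma-\gamma')\frac1{1+2u\gamma'}\right]\dd u .
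\end{equation}
For trace-class differences this is the usual fermionic relative entropy.

Because of the cut-off, every $Z\in\gS_2$ has a smooth kernel $Z(x,y)$, with values in the space $M_4$ of $4\times4$ matrices. We equip $M_4$ with the Frobenius norm. The density and the exchange energy of $Z$ are
\[
\rho_Z(x)=\tr_{\C^4}Z(x,x),\qquad X(Z)=\iint\frac{|Z(x,y)|^2}{|x-y|}\dd x\dd y .
\]
We shall see that $X(Z)=\langle Z,\cX Z\rangle$ for a bounded operator $\cX\ge0$ on $\gS_2$. Thus $\cX Z$ is the compression to $\gH$ of the operator with kernel $Z(x,y)/|x-y|$.

The Coulomb space $\cC$ is the Hilbert space of real tempered distributions $f$ for which $\widehat f$ is a function and $D(f,f)<\infty$, where
\[
D(f,g)=\frac1{2\pi^2}\int_{\R^3}\frac{\overline{\widehat f(k)}\,\widehat g(k)}{|k|^2}\dd k .
\]
It contains the real functions of $L^1\cap L^2$. For $f\in\cC$, the potential $f*|x|^{-1}$ belongs to $\dot H^1(\R^3)\subset L^6(\R^3)$.

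Let $\nu\in\cC$ be an external charge density, and write $Q=\gamma-\gamma^0$. The BDF free energy is
\begin{equation}\label{eq:F}
\cF^\nu(\gamma)=TH(\gamma,\gamma^0)-\alpha D(\nu,\rho_Q)+\frac\alpha2D(\rho_Q,\rho_Q)-\frac\alpha2X(Q),
\end{equation}
defined on $\cK_\cC=\{\gamma\in\cK:\rho_Q\in\cC\}$. The associated self-consistent equation is
\begin{equation}\label{eq:scf}
\gamma=F(\cD+W),\qquad W=\Pi V\Pi-\alpha\cX Q,\qquad V=\alpha(\rho_Q-\nu)*\frac1{|x|}.
\end{equation}
The operator $\Pi V\Pi$ is bounded, because $V\in L^6$ and $\gH$ embeds continuously in $L^3$.

Our first result solves problem (1).

\begin{thm}\label{thm:existence}
For every $\nu\in\cC$, the functional $\cF^\nu$ attains its infimum on $\cK_\cC$. More precisely, every minimising sequence has a subsequence $(\gamma_n)$ such that
\[
\norm{\gamma_n-\gamma}_2\to0\qquad\text{and}\qquad D(\rho_{\gamma_n-\gamma},\rho_{\gamma_n-\gamma})\to0
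\]
for some minimiser $\gamma$. Every minimiser solves \eqref{eq:scf}.
\end{thm}

The last sentence is already in \cite[Theorem~5]{HLS}. Our second result solves problem (2). It applies to all solutions of \eqref{eq:scf}, whether or not they are minimisers.

\begin{thm}\label{thm:screening}
Let $\nu\in\cC$ be a finite signed measure, for instance $\nu\in\cC\cap L^1(\R^3)$. Let $\gamma\in\cK_\cC$ be a solution of \eqref{eq:scf}.
\begin{itemize}
\item[(i)] The operator $Q=\gamma-\gamma^0$ is trace class, $\rho_Q$ and $V$ belong to $L^1(\R^3)$, and
\[
\tr Q=\int_{\R^3}\rho_Q=\nu(\R^3).
\]
\item[(ii)] There are a function $\chi\in L^1(\R^3)$ and a constant $C$, which depend only on $\alpha$, $T$ and $\Lambda$, such that
\begin{equation}\label{eq:DH}
-\Delta V+4\pi\alpha\,\chi*V=4\pi\alpha\,(r-\nu),\qquad \norm{r}_{L^1}\le C\norm{W}_2^2<\infty .
\end{equation}
Moreover $\widehat\chi\ge0$, and
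\begin{equation}\label{eq:mass}
c_0\le\widehat\chi(0)\le\frac{c_0}{1-\pi\alpha/4},\qquad
c_0=\frac1{4T}\int_{B_\Lambda}\tr_{\C^4}\cosh^{-2}\Big(\frac{\cD(p)}{2T}\Big)\frac{\dd p}{(2\pi)^3}>0 .
\end{equation}
\end{itemize}
\end{thm}

Equation \eqref{eq:DH} is a Debye--H\"uckel equation with a quadratic remainder, and the Debye length is $(4\pi\alpha\widehat\chi(0))^{-1/2}$. The constant $c_0$ is the value that $\widehat\chi(0)$ would take if the term $\cX Q$ were omitted from \eqref{eq:scf}. Hence this term can only shorten the Debye length, and it multiplies it by a factor of at least $\sqrt{1-\pi\alpha/4}$, whatever the cut-off.

The theorems have two consequences. No charged equilibrium state exists, and the potential of a weak charge is given to first order by the linear theory.

\begin{cor}\label{cor}
Let $\nu\in\cC$ be a finite signed measure.
\begin{itemize}
\item[(i)] For $q\in\R$, the infimum of $\cF^\nu$ under the constraints $Q\in\gS_1$ and $\tr Q=q$ does not depend on $q$. It is attained if and only if $q=\nu(\R^3)$.
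\item[(ii)] There is a function $\Gamma\in L^1(\R^3)$ with $\widehat\Gamma=(|k|^2+4\pi\alpha\widehat\chi)^{-1}$. If $V_\varepsilon$ is the potential of any minimiser of $\cF^{\varepsilon\nu}$, then
\[
\norm{V_\varepsilon+4\pi\alpha\varepsilon\,\Gamma*\nu}_{L^1}=O(\varepsilon^2)\qquad\text{as }\varepsilon\to0 .
\]
\end{itemize}
\end{cor}

\begin{rmk}
Point nuclei are covered as well. Let $\nu$ be any finite signed measure, and let $\eta$ be a real Schwartz function with $\widehat\eta=1$ on $B_{2\Lambda}$. The functional \eqref{eq:F} and the operator $\Pi V\Pi$ depend only on the restriction of $\widehat\nu$ to $B_{2\Lambda}$. We may therefore replace $\nu$ by $\eta*\nu\in\cC\cap L^1$. This preserves the total charge and changes $V$ by an integrable function.
\end{rmk}

\begin{rmk}
As in \cite{HLS}, the cut-off is fixed, and our constants depend on it. We do not claim that the minimiser is unique for large $\nu$. Uniqueness under a smallness condition is proved in \cite[Theorem~5]{HLS}.
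\end{rmk}

\section{Existence of the polarised vacuum: proof of Theorem~\ref{thm:existence}}\label{sec:existence}

\subsection{Kernels and the exchange term}

For $x\in\R^3$ and $1\le\sigma\le4$, let $e_{x,\sigma}\in\gH$ be the vector such that $\langle e_{x,\sigma},f\rangle=f_\sigma(x)$ for all $f\in\gH$. For fixed $x$ these four vectors are orthogonal, with squared norm $v=(2\pi)^{-3}|B_\Lambda|$. Moreover
\[
Z(x,y)_{\sigma\sigma'}=\langle e_{x,\sigma},Ze_{y,\sigma'}\rangle,\qquad
\sum_\sigma\int\norm{Ze_{x,\sigma}}^2\dd x=\norm{Z}_2^2 .
\]
For $z\in\R^3$, $Z\in\gS_2$ and $g\in L^1(\R^3,M_4)$, we define
\begin{equation}\label{eq:SJ}
(S_zZ)(x)=Z(x+z,x),\qquad
J_zg=\sum_{\sigma,\sigma'}\int g_{\sigma\sigma'}(x)\,|e_{x+z,\sigma}\rangle\langle e_{x,\sigma'}|\dd x .
\end{equation}
In particular $\rho_Z=\tr_{\C^4}S_0Z$ and $\Pi V\Pi=J_0(V1_{\C^4})$. Finally, let $U_q=\Pi e^{iq\cdot x}\Pi$, which vanishes for $|q|\ge2\Lambda$. For $w\in L^1(B_{2\Lambda})$ we put
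\[
\cX_wZ=\int_{B_{2\Lambda}}w(q)\,U_qZU_q^*\dd q .
\]

\begin{lem}\label{lem:kernels}
Let $p\in\{1,2\}$.
\begin{itemize}
\item[(i)] The maps $S_z:\gS_p\to L^p$ and $J_z:L^p\to\gS_p$ are bounded. For $p=2$ they are adjoint to each other.
\item[(ii)] The map $\cX_w$ has norm at most $\norm{w}_{L^1}$ on $\gS_p$. We have
\[
\cX_w=J_zS_z\ \text{ for }w(q)=\frac{e^{-iq\cdot z}}{(2\pi)^{3}},\qquad
\cX_w=\cX\ \text{ for }w(q)=\frac1{2\pi^2|q|^2}.
\]
\item[(iii)] For all $Z\in\gS_2$, we have $X(Z^*)=X(Z)$ and $\frac\alpha2X(Z)\le\kappa\tr(Z^*|\cD|Z)$.
\item[(iv)] If $Z_n\rightharpoonup0$ weakly in $\gS_2$ and $A$ is compact, then $X(AZ_n)\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $Z=|f\rangle\langle g|$ we have $|S_zZ(x)|=|f(x+z)|\,|g(x)|$. The singular value decomposition then gives $\norm{S_zZ}_{L^1}\le\norm{Z}_1$. Next, $|S_zZ(x)|^2\le v\sum_\sigma\norm{Ze_{x,\sigma}}^2$, so that $\norm{S_zZ}_{L^2}^2\le v\norm{Z}_2^2$. For $g\in L^1$, the integral defining $J_zg$ converges in $\gS_1$. For $g\in L^1\cap L^2$ it satisfies $\langle J_zg,Z\rangle=\langle g,S_zZ\rangle$. Hence $J_z$ extends to $L^2$ as the adjoint of $S_z$.

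(ii) The norm bound follows from $\norm{U_q}\le1$. Given $Z,Z'\in\gS_2$, the function $m(z)=\langle S_zZ',S_zZ\rangle$ is continuous and integrable, and
\[
\int m(z)e^{iq\cdot z}\dd z=\langle Z',U_qZU_q^*\rangle .
\]
The right-hand side is bounded and vanishes outside $B_{2\Lambda}$. Fourier inversion gives the first identity. Parseval's formula applied to $\int m(z)|z|^{-1}\dd z$ gives the second.

(iii) The equality is clear. For the inequality, apply Kato's inequality $|x-y|^{-1}\le\frac\pi2\sqrt{-\Delta_x}$ (see \cite{Her}) for fixed $y$, and use $\sqrt{-\Delta}\le|\cD|$ on $\gH$.

(iv) Since $X^{1/2}$ is a bounded seminorm on $\gS_2$, it is enough to treat $A=|f\rangle\langle g|$. Then $AZ_n=|f\rangle\langle g_n|$, where $g_n=Z_n^*g\rightharpoonup0$ in $\gH$, and
\[
X(AZ_n)=\int\big(|f|^2*|x|^{-1}\big)(y)\,|g_n(y)|^2\dd y .
\]
The first factor is bounded and tends to zero at infinity, because $|f|^2\in L^1\cap L^\infty$. The functions $g_n$ are bounded in $L^2\cap L^\infty$ and tend to zero pointwise. Therefore the integral tends to zero.
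\end{proof}

\subsection{The relative entropy}

Let
\[
s(x)=(\tfrac12+x)\log(\tfrac12+x)+(\tfrac12-x)\log(\tfrac12-x),\qquad K(E)=E\coth\frac E{2T}.
\]
Then $F^{-1}=-Ts'$, and $K(E)\ge\max(|E|,2T)$. We recall that
\begin{equation}\label{eq:lip}
\norm{f(A)-f(B)}_2\le\operatorname{Lip}(f)\,\norm{A-B}_2
\end{equation}
for bounded self-adjoint $A,B$ and a Lipschitz function $f$ on an interval containing their spectra \cite{Kit}. Hence, for $\gamma'\in\cK^\circ$, the operator $F^{-1}(\gamma')$ is bounded and $F^{-1}(\gamma')-\cD\in\gS_2$.

Parts (i) and (ii) of the next lemma are essentially in \cite[Theorem~1]{HLS} and its proof. We need them with a general second argument.

\begin{lem}\label{lem:entropy}
Let $\gamma\in\cK$ and $\gamma'\in\cK^\circ$. Set $Z=\gamma-\gamma'$ and $\cD'=F^{-1}(\gamma')$.
\begin{itemize}
\item[(i)] We have $0\le H(\gamma,\gamma')\le4(1-2\norm{\gamma'})^{-2}\norm{Z}_2^2$. The map $H(\cdot,\gamma')$ is continuous on $\cK$ for the $\gS_2$ distance.
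\item[(ii)] We have $TH(\gamma,\gamma')\ge\tr\big(ZK(\cD')Z\big)$.
\item[(iii)] We have
\begin{equation}\label{eq:three}
TH(\gamma,\gamma^0)=TH(\gamma,\gamma')+TH(\gamma',\gamma^0)-\tr\big((\cD'-\cD)Z\big).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
For $|u|<1$ we have $0\le(1-|u|)(1+2u\gamma)^{-1}\le1$. This gives the bound in (i), and continuity follows by dominated convergence.

We shall use two elementary identities. For invertible $a$ and $b$,
\begin{equation}\label{eq:Phi}
\Phi(a,b):=b^{-1}(a-b)a^{-1}(a-b)b^{-1}=a^{-1}-b^{-1}+b^{-1}(a-b)b^{-1}.
\end{equation}
For $|x|<1/2$,
\begin{equation}\label{eq:s2}
4\int_{-1}^1\frac{1-|u|}{(1+2ux)^3}\dd u=\frac4{1-4x^2}=s''(x).
\end{equation}
The integrand in \eqref{eq:H} is $(1-|u|)(2u)^{-2}\tr\Phi(1+2u\gamma,1+2u\gamma')$.

(ii) Left multiplication by $\gamma$ and right multiplication by $\gamma'$ are commuting self-adjoint operators on $\gS_2$. Let $\mu$ be their joint spectral measure in the vector $Z$. Then $H(\gamma,\gamma')=\int\theta\dd\mu$, where
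\[
\theta(x,y)=2\int_{-1}^1\frac{1-|u|}{(1+2ux)(1+2uy)^2}\dd u .
\]
We have
\begin{equation}\label{eq:bregman}
(x-y)^2\theta(x,y)=s(x)-s(y)-s'(y)(x-y).
\end{equation}
Indeed, both sides vanish to second order at $x=y$, and they have the same second derivative in $x$ by \eqref{eq:Phi} and \eqref{eq:s2}. By \eqref{eq:s2} again, $s$ is a power series in $x^2$ whose non-constant coefficients are positive. It is therefore a convex function of $x^2$, and
\[
s(x)-s(y)\ge\frac{s'(y)}{2y}(x^2-y^2).
\]
Inserting this in \eqref{eq:bregman}, and using continuity on the diagonal, we find
\begin{equation}\label{eq:klein}
T\theta(x,y)\ge\frac{Ts'(y)}{2y}=K\big(F^{-1}(y)\big).
\end{equation}
Integration against $\mu$ gives (ii).

(iii) Let $a=1+2u\gamma$, $b=1+2u\gamma'$ and $c=1+2u\gamma^0$. By \eqref{eq:Phi},
\[
\Phi(a,c)-\Phi(a,b)-\Phi(b,c)=(c^{-1}-b^{-1})(a-b)c^{-1}+b^{-1}(a-b)(c^{-1}-b^{-1}).
\]
Each term on the right contains two Hilbert--Schmidt factors, and the trace of their sum is $2u\tr\big(Z(c^{-2}-b^{-2})\big)$. Also $\norm{c^{-2}-b^{-2}}_2=O(|u|)$. Integrating \eqref{eq:s2} with respect to $x$ gives
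\[
s'(y)=\int_{-1}^1\frac{1-|u|}{u}\Big(1-\frac1{(1+2uy)^2}\Big)\dd u .
\]
Hence $H(\gamma,\gamma^0)-H(\gamma,\gamma')-H(\gamma',\gamma^0)=\tr\big(Z(s'(\gamma')-s'(\gamma^0))\big)$, which is \eqref{eq:three}.
\end{proof}

\subsection{Weak lower semicontinuity}

Let $\cE(\gamma)=TH(\gamma,\gamma^0)-\frac\alpha2X(\gamma-\gamma^0)$ be the non-convex part of the free energy. The next proposition is the key to existence.

\begin{prop}\label{prop:lsc}
Let $\gamma_n,\gamma\in\cK$, and assume that $Z_n=\gamma_n-\gamma\rightharpoonup0$ weakly in $\gS_2$. Then
\[
\liminf_{n\to\infty}\Big(\cE(\gamma_n)-2T(1-\kappa)\norm{Z_n}_2^2\Big)\ge\cE(\gamma).
\]
\end{prop}

\begin{proof}
Let $Q=\gamma-\gamma^0$ and fix $t\in(0,1)$. We define
\[
\gamma^t=\gamma-tQ\in\cK^\circ,\qquad W_t=F^{-1}(\gamma^t)-\cD\in\gS_2,\qquad K_t=K(\cD+W_t).
\]
Below, $o(1)$ refers to the limit $n\to\infty$ with $t$ fixed.

\emph{Step 1: the entropy.} Applying \eqref{eq:three} to the pair $(\gamma^0,\gamma^t)$ gives
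\[
0=TH(\gamma^0,\gamma^t)+TH(\gamma^t,\gamma^0)+(1-t)\tr(W_tQ),
\]
so that $\tr(W_tQ)\le0$. We now apply \eqref{eq:three} to the pair $(\gamma_n,\gamma^t)$, whose difference is $Z_n+tQ$. By Lemma~\ref{lem:entropy}(ii),
\[
TH(\gamma_n,\gamma^0)\ge TH(\gamma^t,\gamma^0)+\tr\big((Z_n+tQ)K_t(Z_n+tQ)\big)-\tr\big(W_t(Z_n+tQ)\big).
\]
The terms which are linear in $Z_n$ tend to zero, and the two terms containing $Q$ but not $Z_n$ are non-negative. Therefore
\begin{equation}\label{eq:step1}
TH(\gamma_n,\gamma^0)\ge TH(\gamma^t,\gamma^0)+\tr(Z_nK_tZ_n)+o(1).
\end{equation}

\emph{Step 2: the exchange term.} Let $A=K(\cD)^{-1/2}K_t^{1/2}$. Since $W_t$ is compact and $K^{1/2}$ is continuous, $A-1$ is compact. By Lemma~\ref{lem:kernels}(iv), $X((A-1)Z_n)\to0$, and hence $X(Z_n)=X(AZ_n)+o(1)$. On the other hand, $A^*|\cD|A\le A^*K(\cD)A=K_t$. Lemma~\ref{lem:kernels}(iii) thus gives
\[
\frac\alpha2X(AZ_n)\le\kappa\tr(Z_nK_tZ_n).
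\]
As $X$ is a bounded quadratic form, $X(Q+Z_n)=X(Q)+X(Z_n)+o(1)$. We obtain
\begin{equation}\label{eq:step2}
\frac\alpha2X(\gamma_n-\gamma^0)\le\frac\alpha2X(Q)+\kappa\tr(Z_nK_tZ_n)+o(1).
\end{equation}

\emph{Step 3: conclusion.} Subtracting \eqref{eq:step2} from \eqref{eq:step1} and using $K_t\ge2T$, we get
\[
\liminf_{n\to\infty}\Big(\cE(\gamma_n)-2T(1-\kappa)\norm{Z_n}_2^2\Big)\ge TH(\gamma^t,\gamma^0)-\frac\alpha2X(Q).
\]
The left-hand side does not depend on $t$. We let $t\to0$ and use Lemma~\ref{lem:entropy}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We have
\[
\cF^\nu(\gamma)+\frac\alpha2D(\nu,\nu)=\cE(\gamma)+\frac\alpha2D(\rho_Q-\nu,\rho_Q-\nu).
\]
By Lemmas~\ref{lem:kernels}(iii) and~\ref{lem:entropy}(ii), and since $K(\cD)\ge|\cD|\ge1$,
\begin{equation}\label{eq:coercive}
\cF^\nu(\gamma)+\frac\alpha2D(\nu,\nu)\ge(1-\kappa)\norm{Q}_2^2+\frac\alpha2D(\rho_Q-\nu,\rho_Q-\nu).
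\end{equation}
Let $\gamma_n=\gamma^0+Q_n$ be a minimising sequence. After extracting a subsequence, $Q_n\rightharpoonup Q$ in $\gS_2$, and $\rho_{Q_n}$ converges weakly in $\cC$. Its limit is $\rho_Q$, because $Z\mapsto\rho_Z$ is bounded from $\gS_2$ to $L^2$. The constraint $\norm{\gamma}\le1/2$ is preserved under weak limits, so $\gamma=\gamma^0+Q\in\cK_\cC$. With $Z_n=Q_n-Q$, Proposition~\ref{prop:lsc} gives
\[
\cF^\nu(\gamma_n)\ge\cF^\nu(\gamma)+2T(1-\kappa)\norm{Z_n}_2^2+\frac\alpha2D(\rho_{Z_n},\rho_{Z_n})+o(1).
\]
Hence $\gamma$ is a minimiser, and the two quadratic terms tend to zero. Equation \eqref{eq:scf} is derived in Appendix~\ref{app:scf}.
\end{proof}

\section{Debye screening: proof of Theorem~\ref{thm:screening}}\label{sec:screening}

\subsection{Expansion over the Matsubara frequencies}

We first isolate the linear part of \eqref{eq:scf}. Let $\omega_n=(2n+1)\pi T$ for $n\in\Z$. The partial fraction expansion of the hyperbolic tangent reads
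\begin{equation}\label{eq:matsubara}
F(E)=-\frac T2\sum_{n\in\Z}\Big(\frac1{E-i\omega_n}+\frac1{E+i\omega_n}\Big).
\end{equation}
We expand the resolvents and sum over $n$ in Schatten norms, as is done for the thermal Dirac vacuum in \cite[Section~3.1]{Mor}. Let $G_n=(\cD-i\omega_n)^{-1}$, and define
\[
\cL Z=-T\sum_{n\in\Z}G_nZG_n .
\]
Since $\norm{G_n}\le|\omega_n|^{-1}$ and $T\sum_n\omega_n^{-2}=1/(4T)$, the map $\cL$ has norm at most $1/(4T)$ on both $\gS_1$ and $\gS_2$.

\begin{lem}\label{lem:expansion}
For every self-adjoint $W\in\gS_2$,
\[
F(\cD+W)-F(\cD)=-\cL W+N,\qquad \norm{N}_1\le T\sum_{n\in\Z}|\omega_n|^{-3}\,\norm{W}_2^2 .
\]
\end{lem}

\begin{proof}
Let $G_n^W=(\cD+W-i\omega_n)^{-1}$. The set of frequencies is symmetric, so by \eqref{eq:matsubara} the left-hand side equals $-T\sum_n(G_n^W-G_n)$. This series converges in norm. It remains to write
\[
G_n^W-G_n=-G_nWG_n+G_nWG_n^WWG_n
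\]
and to note that the last term has trace norm at most $|\omega_n|^{-3}\norm{W}_2^2$.
\end{proof}

In the Hilbert--Schmidt class, the linearised exchange term is controlled by Kato's inequality.

\begin{lem}\label{lem:S2}
On $\gS_2$, the operator $\cL$ is positive and invertible, and $0\le\alpha\cX\le\kappa\cL^{-1}$. Consequently $1-\alpha\cL\cX$ is invertible on $\gS_2$, and the operator
\[
\cL_{\mathrm{ex}}:=(1-\alpha\cL\cX)^{-1}\cL=(\cL^{-1}-\alpha\cX)^{-1}
\]
satisfies $\cL\le\cL_{\mathrm{ex}}\le(1-\kappa)^{-1}\cL$.
\end{lem}

\begin{proof}
By \eqref{eq:matsubara}, $\cL$ is the function
\[
\ell(E,E')=-T\sum_{n\in\Z}\frac1{(E-i\omega_n)(E'-i\omega_n)}=-\frac{F(E)-F(E')}{E-E'}
\]
of left and right multiplication by $\cD$. This function is continuous and strictly positive, and $\cD$ is bounded. Hence $\cL$ is positive and invertible. With $x=F(E)$ and $y=F(E')$, formulas \eqref{eq:bregman} and \eqref{eq:klein} give
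\[
\frac1{\ell(E,E')}=T\,\frac{s'(x)-s'(y)}{x-y}=T\theta(x,y)+T\theta(y,x)\ge|E|+|E'| .
\]
Applying Lemma~\ref{lem:kernels}(iii) to $Z$ and to $Z^*$, we deduce that
\[
\alpha X(Z)\le\kappa\tr(Z^*|\cD|Z)+\kappa\tr(Z|\cD|Z^*)\le\kappa\langle Z,\cL^{-1}Z\rangle .
\]
Thus $(1-\kappa)\cL^{-1}\le\cL^{-1}-\alpha\cX\le\cL^{-1}$, and the remaining claims follow by taking inverses.
\end{proof}

\subsection{Inversion in the trace class}

Let $\tau_af=f(\cdot-a)$. We call a bounded linear map $\mathcal A$ on $\gS_2$ \emph{regular} if it restricts to a bounded map on $\gS_1$ and commutes with $Z\mapsto\tau_aZ\tau_a^*$ for every $a\in\R^3$. Regular maps form an algebra. It contains $\cL$ and all the maps $\cX_w$, the latter because $\tau_aU_q\tau_a^*=e^{-iq\cdot a}U_q$.

\begin{lem}\label{lem:conv}
If $\mathcal A$ is regular and $z,z'\in\R^3$, then $S_{z'}\mathcal AJ_z$ acts on $L^2(\R^3,M_4)$ as convolution with an integrable matrix-valued function.
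\end{lem}

\begin{proof}
Let $P_{\sigma\sigma'}=|e_{z,\sigma}\rangle\langle e_{0,\sigma'}|$. For $g\in L^1\cap L^2$, formula \eqref{eq:SJ} reads
\[
J_zg=\sum_{\sigma,\sigma'}\int g_{\sigma\sigma'}(x)\,\tau_xP_{\sigma\sigma'}\tau_x^*\dd x,
\]
where the integral converges in $\gS_1$. The map $S_{z'}\mathcal A$ is bounded from $\gS_1$ to $L^1$ and intertwines translations. Hence
\[
S_{z'}\mathcal AJ_zg=\sum_{\sigma,\sigma'}g_{\sigma\sigma'}*\big(S_{z'}\mathcal AP_{\sigma\sigma'}\big),\qquad S_{z'}\mathcal AP_{\sigma\sigma'}\in L^1 .
\]
The identity extends to $g\in L^2$ by density.
\end{proof}

We shall use Wiener's lemma \cite{Wie,Rud} in the following form. \emph{Let $M$ be an integrable function on $\R^3$ with values in the square matrices of a fixed finite size. If $1-\widehat M(k)$ is invertible for every $k$, then $(1-\widehat M)^{-1}=1+\widehat{M'}$ for some integrable $M'$.} The matrix statement follows from the scalar one, applied to the determinant, and from Cramer's rule.

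\begin{prop}\label{prop:S1}
The maps $(1-\alpha\cL\cX)^{-1}$ and $\cL_{\mathrm{ex}}$ are regular.
\end{prop}

\begin{proof}
Both maps commute with translations. It suffices to show that the first one is bounded on $\gS_1$.

\emph{Step 1: reduction to finitely many contact interactions.} Let $w(q)=(2\pi^2|q|^2)^{-1}$, which is integrable on $B_{2\Lambda}$. Trigonometric polynomials are dense in $L^1(B_{2\Lambda})$. We can therefore choose
\[
w_0(q)=\frac1{(2\pi)^3}\sum_{j=1}^mc_je^{-iq\cdot z_j}\qquad\text{with}\qquad\alpha\norm{w-w_0}_{L^1(B_{2\Lambda})}\le2T .
\]
Then $\alpha\cL\cX_{w-w_0}$ has norm at most $1/2$ on both $\gS_1$ and $\gS_2$. By the Neumann series,
\[
\mathcal B=(1-\alpha\cL\cX_{w-w_0})^{-1}
\]
is regular. By Lemma~\ref{lem:kernels}(ii), $\cX_{w_0}=\sum_jc_jJ_{z_j}S_{z_j}$. Define
\[
SZ=(S_{z_j}Z)_{1\le j\le m},\qquad Yg=\alpha\mathcal B\cL\sum_{j=1}^mc_jJ_{z_j}g_j .
\]
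For $p=1,2$, the maps $S:\gS_p\to L^p(\R^3,M_4^m)$ and $Y:L^p(\R^3,M_4^m)\to\gS_p$ are bounded, and
\begin{equation}\label{eq:factor}
1-\alpha\cL\cX=\mathcal B^{-1}(1-YS).
\end{equation}

\emph{Step 2: Wiener's lemma.} By Lemma~\ref{lem:S2} and \eqref{eq:factor}, $1-YS$ is invertible on $\gS_2$. Therefore $1-SY$ is invertible on $L^2$, with inverse $1+S(1-YS)^{-1}Y$. By Lemma~\ref{lem:conv}, $SY$ is convolution with an integrable function $M$ with values in the $16m\times16m$ matrices. Invertibility on $L^2$ means that $(1-\widehat M(k))^{-1}$ exists almost everywhere and is essentially bounded. Since $\widehat M$ is continuous, $1-\widehat M(k)$ is invertible for every $k$. Wiener's lemma gives $(1-SY)^{-1}g=g+M'*g$ with $M'\in L^1$. It follows that
\[
(1-\alpha\cL\cX)^{-1}=\big(1+Y(1-SY)^{-1}S\big)\mathcal B
\]
is bounded on $\gS_1$.
\end{proof}

We can now define the response function of the thermal vacuum.

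\begin{lem}\label{lem:chi}
There is a function $\chi\in L^1(\R^3)$ such that
\[
\rho_{\cL_{\mathrm{ex}}(\Pi V\Pi)}=\chi*V\qquad\text{for all }V\in L^2(\R^3).
\]
It satisfies $\widehat\chi\ge0$ and \eqref{eq:mass}. Moreover, $(|k|^2+4\pi\alpha\widehat\chi)^{-1}$ is the Fourier transform of a function $\Gamma\in L^1(\R^3)$.
\end{lem}

\begin{proof}
Let $P=\sum_\sigma|e_{0,\sigma}\rangle\langle e_{0,\sigma}|$. By Proposition~\ref{prop:S1} and the proof of Lemma~\ref{lem:conv}, the first claim holds with $\chi=\rho_{\cL_{\mathrm{ex}}P}$. In the same way, $\rho_{\cL(\Pi V\Pi)}=\chi_0*V$ with $\chi_0=\rho_{\cL P}\in L^1$. For every complex-valued $V\in L^2$,
\[
\langle V,\chi*V\rangle=\langle\Pi V\Pi,\cL_{\mathrm{ex}}(\Pi V\Pi)\rangle,
\]
and the same identity holds for $\chi_0$ and $\cL$. Lemma~\ref{lem:S2} and the continuity of $\widehat\chi$ and $\widehat\chi_0$ give
\[
0\le\widehat\chi_0(k)\le\widehat\chi(k)\le(1-\kappa)^{-1}\widehat\chi_0(k)\qquad\text{for all }k .
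\]
Since $\int\rho_Z=\tr Z$ for $Z\in\gS_1$, we have
\[
\widehat\chi_0(0)=\tr(\cL P)=-T\sum_{n\in\Z}\tr(G_n^2P)=-\tr\big(F'(\cD)P\big)=c_0 .
\]
This proves \eqref{eq:mass}. Finally,
\[
|k|^2+4\pi\alpha\widehat\chi=(|k|^2+1)\Big(1+\frac{4\pi\alpha\widehat\chi-1}{|k|^2+1}\Big),
\]
and the left-hand side never vanishes. The function $(|k|^2+1)^{-1}$ is the Fourier transform of the integrable function $e^{-|x|}/(4\pi|x|)$. Wiener's lemma, applied to the second factor, gives $\Gamma\in L^1$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:screening}]
\emph{Step 1: the potential is square integrable.} The operator $\cD+W$ is bounded, so $\gamma\in\cK^\circ$. By \eqref{eq:lip},
\[
W=F^{-1}(\gamma)-F^{-1}(\gamma^0)\in\gS_2 .
\]
As $\cX Q\in\gS_2$, we also have $\Pi V\Pi\in\gS_2$. In momentum space, this operator has kernel $(2\pi)^{-3}\widehat V(p-p')1_{\C^4}$ on $B_\Lambda\times B_\Lambda$. Therefore
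\begin{equation}\label{eq:HSV}
\norm{\Pi V\Pi}_2^2=\frac1{(2\pi)^3}\int b(k)\,|\widehat V(k)|^2\dd k,\qquad
b(k)=\frac4{(2\pi)^3}\,|B_\Lambda\cap(B_\Lambda+k)| .
\end{equation}
The function $b$ is bounded below by a positive constant on $B_\Lambda$, and $|k|\widehat V\in L^2$. Hence $V\in L^2(\R^3)$.

\emph{Step 2: the potential is integrable.} By Lemma~\ref{lem:expansion},
\[
Q=-\cL(\Pi V\Pi)+\alpha\cL\cX Q+N,\qquad N\in\gS_1 .
\]
Solving this equation in $\gS_2$ with Lemma~\ref{lem:S2}, we obtain
\begin{equation}\label{eq:Q}
Q=-\cL_{\mathrm{ex}}(\Pi V\Pi)+N',\qquad N'=(1-\alpha\cL\cX)^{-1}N .
\end{equation}
By Proposition~\ref{prop:S1}, $N'$ is trace class, with $\norm{N'}_1\le C\norm{W}_2^2$. Let $r=\rho_{N'}\in L^1$. Taking densities in \eqref{eq:Q} gives $\rho_Q=-\chi*V+r$. Together with $-\Delta V=4\pi\alpha(\rho_Q-\nu)$, this is \eqref{eq:DH}, and part (ii) is proved. Taking Fourier transforms, we find
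\begin{equation}\label{eq:V}
V=4\pi\alpha\,\Gamma*(r-\nu)\in L^1(\R^3).
\end{equation}

\emph{Step 3: neutrality.} Since $V\in L^1$, Lemma~\ref{lem:kernels}(i) shows that $\Pi V\Pi\in\gS_1$. Then $Q\in\gS_1$ by \eqref{eq:Q} and Proposition~\ref{prop:S1}. It follows that $\rho_Q\in L^1$ and $\tr Q=\int\rho_Q$. Both sides of
\[
4\pi\alpha\big(\widehat{\rho_Q}(k)-\widehat\nu(k)\big)=|k|^2\widehat V(k)
\]
are now continuous. Evaluating them at $k=0$ gives $\int\rho_Q=\nu(\R^3)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Let $\gamma$ be a minimiser of $\cF^\nu$ on $\cK_\cC$. By the two theorems, $\gamma\in\cK^\circ$ and $\tr(\gamma-\gamma^0)=\nu(\R^3)$. Choose a real $f\in C_c^\infty(\R^3)$ with $4v\int f=q-\nu(\R^3)$, and set
\[
f_R=R^{-3}f(\cdot/R),\qquad Z_R=\Pi f_R\Pi .
\]
Then $Z_R\in\gS_1$ and $\tr Z_R=q-\nu(\R^3)$. By \eqref{eq:HSV}, $\norm{Z_R}_2=O(R^{-3/2})$. Since $\widehat{\rho_{Z_R}}=b\widehat{f_R}$, we also have $D(\rho_{Z_R},\rho_{Z_R})=O(R^{-1})$. For large $R$, the state $\gamma+Z_R$ thus belongs to $\cK_\cC$ and has charge $q$. By Lemma~\ref{lem:entropy}(i), $\cF^\nu(\gamma+Z_R)\to\cF^\nu(\gamma)$. The constrained infimum therefore equals the unconstrained one. A state attaining it is a global minimiser, so that $q=\nu(\R^3)$ by Theorem~\ref{thm:screening}. For this value of $q$, the state $\gamma$ attains it.

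(ii) Let $\gamma^0+Q_\varepsilon$ be a minimiser of $\cF^{\varepsilon\nu}$. Since $\cF^{\varepsilon\nu}(\gamma^0)=0$, inequality \eqref{eq:coercive} gives $\norm{Q_\varepsilon}_2=O(\varepsilon)$. For small $\varepsilon$, the spectrum of the minimiser therefore stays in a fixed compact subinterval of $(-1/2,1/2)$. By \eqref{eq:lip}, the corresponding operator $W$ satisfies $\norm{W}_2=O(\varepsilon)$. The claim follows from \eqref{eq:DH} and \eqref{eq:V}.
\end{proof}

\appendix

\section{The self-consistent equation}\label{app:scf}

For completeness we show that every minimiser $\gamma$ solves \eqref{eq:scf}, as stated in \cite[Theorem~5]{HLS}. Define $W$ by the last two formulas in \eqref{eq:scf}. If $Z$ is self-adjoint and of finite rank, then $\rho_Z\in L^1\cap L^2$. Replacing $\gamma$ by $\gamma+tZ$ changes the sum of the last three terms of \eqref{eq:F} by $t\tr(WZ)+O(t^2)$.

We first show that $\gamma\in\cK^\circ$. Since $\gamma$ is a compact perturbation of $\gamma^0$, the points $\pm1/2$ can belong to its spectrum only as isolated eigenvalues of finite multiplicity. Let $P_\pm$ be the corresponding projections, and suppose that $d=\tr(P_++P_-)>0$. For small $t>0$, the state $\gamma^t=\gamma-t(P_+-P_-)$ belongs to $\cK^\circ$, and
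\[
F^{-1}(\gamma^t)P_\pm=\mp T\log\Big(\frac{1-t}t\Big)P_\pm .
\]
By \eqref{eq:three} and the positivity of $H$,
\[
TH(\gamma,\gamma^0)\ge TH(\gamma^t,\gamma^0)+dT\,t\log\frac1t+O(t).
\]
Hence $\cF^\nu(\gamma^t)<\cF^\nu(\gamma)$ for small $t$, which is impossible.

Thus $\gamma\in\cK^\circ$, and $\gamma+tZ\in\cK_\cC$ for small $t$ of either sign. Applying \eqref{eq:three} to the pair $(\gamma+tZ,\gamma)$ and using Lemma~\ref{lem:entropy}(i), we get
\[
\cF^\nu(\gamma+tZ)-\cF^\nu(\gamma)=t\tr\big((\cD+W-F^{-1}(\gamma))Z\big)+O(t^2).
\]
The linear term vanishes for every $Z$. Therefore $F^{-1}(\gamma)=\cD+W$, which is \eqref{eq:scf}.

\end{document}
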